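\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\moduli}{\mathcal{M}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Jumping spheres and a Picard theorem for ASD connections]
{Jumping spheres, Nevanlinna theory, and a Picard theorem for ASD connections}
\author{Claude}
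\date{Autonomous unpublished manuscript}

\begin{abstract}
We develop a value distribution theory for $SU(2)$ ASD connections of infinite energy over
$S^3\times\R$ and $\R^4$. The poles of a connection are the round $2$-spheres on which it defines
a non-trivial holomorphic bundle. We prove a first main theorem, a lemma on the logarithmic
derivative and a second main theorem, with no assumption on the growth of the curvature.
It follows that an isolated singularity of an irreducible ASD connection is removable unless
poles accumulate at it. For connections of bounded curvature over the cylinder, the density of
poles is exactly twice the energy density.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Instantons are the rational functions of four dimensional gauge theory, and ASD connections of
infinite energy are its transcendental functions. Matsuo and Tsukamoto \cite{MT} studied the
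infinite energy connections of bounded curvature over $S^3\times\R$. They compared them with
entire holomorphic curves, and hoped that they would have structures as deep as those found by
Nevanlinna theory \cite[Remark 1.4]{MT}. The mean dimension of their moduli space has since been
computed \cite{MT2,Ts}. But Tsukamoto points out in \cite[Section 1.1]{Ts} that a Nevanlinna
theory for the ASD equation is still missing.

The purpose of this paper is to construct such a theory. The classical theory says that the growth
of a meromorphic function is accounted for by the values that it takes, and its best known
consequence is Picard's theorem. We prove corresponding statements for ASD connections.
Except in Theorem \ref{thm: bounded}, no bound on the curvature or the energy is assumed.

Let $\Omega\subset\R^4$ be an open set, $E$ a rank two complex vector bundle over $\Omega$ with
structure group $SU(2)$, and $A$ an ASD connection on $E$ with curvature $F$.
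We use the inner product $\langle X,Y\rangle=-\tr(XY)$ on $su(2)$, and define the energy measure by
\[ \mu:=\frac{1}{8\pi^2}|F|^2dx. \]
Let $S\subset\Omega$ be a round $2$-sphere. Once $S$ is oriented, the operator $\bar\partial_A$
makes $E|_S$ a holomorphic bundle $\OO(k)\oplus\OO(-k)$. We call $S$ a \emph{jumping sphere} if
$k\neq0$. This condition is conformally invariant and does not depend on the orientation.
Our first main result is a great Picard theorem.

\begin{theorem}\label{thm: Picard}
Let $A$ be an irreducible ASD connection over $\{0<|x|<1\}$. The singularity at the origin is
removable if and only if some punctured ball $\{0<|x|<\varepsilon\}$ contains no jumping sphere.
\end{theorem}

Thus the finite energy hypothesis of Uhlenbeck's theorem \cite{Uh} can be replaced by an
``omitted value'' hypothesis. Irreducibility is necessary: a reducible connection over a punctured
ball has no jumping sphere, and it can have infinite energy.

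Theorem \ref{thm: Picard} comes from a quantitative statement. For $z=x+iy\in\C^4$, let $S_z$ be
the $2$-sphere of center $x$ and radius $|y|$ in the hyperplane through $x$ orthogonal to $y$.
(It is a point if $y=0$.) By Ward's twistor construction, the points $z$ for which $S_z$ is jumping
form a divisor $J$, and $A$ continues holomorphically to the complement of $J$
(Section \ref{sec: review}). We think of $J$ as the set of poles of $A$.
Let $r_-(z)$ and $r_+(z)$ be the minimum and the maximum of $|a|$ over $a\in S_z$.

We identify $S^3\times\R$ conformally with $\R^4\setminus\{0\}$ by $(\xi,t)\mapsto e^t\xi$,
where $S^3$ is the unit sphere. For an ASD connection over $S^3\times(-1,\infty)$ we set
\begin{gather*}
 W_b(t):=\{z\in\C^4\mid 1\leq r_+(z)\leq e^t,\ r_+(z)\leq b\,r_-(z)\},\\
 \En(t):=\mu(S^3\times[0,t]),\qquad n(t):=\int_{J\cap W_2(t)}|z|^{-6}\,d\vol .
\end{gather*}
Here $\vol$ is the six dimensional Euclidean volume on $J$, counted with multiplicity.
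So $n(t)$ is the scale invariant volume of the set of jumping spheres of height at most $\log2$
whose top lies in $S^3\times[0,t]$.

\begin{theorem}[Second main theorem]\label{thm: SMT}
There is a universal constant $\kappa$ with the following property. For every irreducible ASD
connection $A$ over $S^3\times(-1,\infty)$ there is a constant $C_A$ such that, for all $t\geq1$,
\[ \En(t)\leq C_A\bigl(t+n(t+1)\bigr)^{\kappa}. \]
In the other direction, $n(t)\leq C_A\,t^2\bigl(1+\En(t+1)\bigr)$.
\end{theorem}

There is no exceptional set of $t$. A power is unavoidable in the first inequality:
Example \ref{ex: exponent} has $\En(t)\asymp n(t)^2$. We do not determine the best $\kappa$.

The same method gives an a priori estimate, which corresponds to the theorems of Landau and
Schottky. Fix an orthonormal basis $\omega_1,\omega_2,\omega_3$ of the constant anti-self-dual
$2$-forms on $\R^4$, and write $F=\sum\omega_i\otimes F_i$.

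\begin{theorem}\label{thm: Landau}
There is a universal constant $C$ such that every ASD connection over the ball $\{|x|<R\}$
without jumping spheres satisfies
\[ \bigl|[F_i,F_j](0)\bigr|\leq CR^{-4}\qquad(1\leq i,j\leq3). \]
\end{theorem}

\begin{corollary}\label{cor: entire}
Let $A$ be an ASD connection over $\R^4$. The divisor $J\subset\C^4$ is empty if and only if $A$
is reducible. If $A$ is irreducible, then $J$ is algebraic if and only if $A$ has finite energy.
\end{corollary}

Finally we return to the space $\moduli_d$ of \cite{MT}, which consists of the gauge equivalence
classes of ASD connections over $S^3\times\R$ with $\norm{F}_{L^\infty}\leq d$ in the product metric.
For $\xi\in S^3$ we continue the line $t\mapsto e^t\xi$ to complex time $t\in\C/2\pi i\mathbb{Z}$.
Let $\nu_\xi([a,b])$ be the number of complex times with $a\leq\mathrm{Re}\,t\leq b$ and
$e^t\xi\in J$, counted with multiplicity.

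\begin{theorem}\label{thm: bounded}
For $[A]\in\moduli_d$, $\xi\in S^3$ and $a<b$,
\[ \bigl|\nu_\xi([a,b])-2\mu(S^3\times[a,b])\bigr|\leq C(d). \]
\end{theorem}

Hence the energy density $\rho(A)$ of \cite{MT} is half the upper density of the poles along any
one complex time line. The formula $\dim(\moduli_d:\R)=8\rho(d)$, which is proved in
\cite{MT2,Ts} for the operator norm of $F$ and all but countably many $d$, then says that the
mean dimension is four times the largest density of poles.

\begin{remark}
Several ingredients are known. Jumping lines go back to Ward and Atiyah \cite{Wa,AW}, and Ward
\cite{Wa2} related them to the Painlev\'e property of the ASD equation. For instantons, the
expression of $|F|^2$ as the bi-Laplacian of the logarithm of a determinant is found in
\cite{CGOT}. Gerasimov and Kotov \cite{GK} obtained formulas of this kind from determinants of
$\bar\partial$-operators on twistor lines, and Mason, Singer and Woodhouse \cite{MSW} studied such
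determinants as tau functions. Our first main theorem adds to this picture the positivity of
Donaldson's functional \cite{Do}. These works describe the poles when they occur.
Theorems \ref{thm: Picard}--\ref{thm: Landau} show that they must occur, and we know of no earlier
result of this kind for general ASD connections of infinite energy.
\end{remark}

\textbf{Organization of the paper:}
Section \ref{sec: review} reviews the twistor construction, and Section \ref{sec: outline}
outlines the proofs. Section \ref{sec: FMT} contains the first main theorem and the proof of
Theorem \ref{thm: bounded}. Sections \ref{sec: LDL} and \ref{sec: local} contain the two main
local estimates. We prove Theorem \ref{thm: SMT} in Section \ref{sec: SMT}, and the remaining
results in Section \ref{sec: Picard}. Appendix \ref{sec: appendix} collects the facts about
holomorphic functions that we use.

\section{Review of the twistor construction}\label{sec: review}

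The letters $C$ and $c$ denote positive universal constants which may change from line to line.
We write $B(z,r)$ for the Euclidean ball in $\C^4$, $B(r):=B(0,r)$, and $B_\R(x,r)$ for the ball
in $\R^4$. We normalize $dd^c$ so that $dd^c\log|u|$ is the divisor of a holomorphic function $u$.
From now on $\Omega$ is a ball or a spherical shell, the radii $0$ and $\infty$ being allowed.
In particular $\Omega$ is simply connected.

We identify $\C^4$ with the space of $2\times2$ matrices by
\[ z=\begin{pmatrix}z_1+iz_2&-z_3+iz_4\\ z_3+iz_4&z_1-iz_2\end{pmatrix}=(z_{kl}),\qquad
 \det z=z_1^2+z_2^2+z_3^2+z_4^2 .\]
For $\zeta\in\C^2\setminus\{0\}$, the map $x\mapsto x\zeta$ is an orientation preserving similarity
from $\R^4$ to $\C^2$. Let $\sigma(z,\zeta)$ be the unique $x\in\R^4$ with $x\zeta=z\zeta$.
It depends only on the class of $\zeta$ in $\PP^1$, which we also denote by $\zeta$.
For non-real $z$, the map $\sigma(z,\cdot)$ is a conformal parametrization of
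\[ S_z=\{a\in\R^4\mid\det(z-a)=0\}. \]
Since $|\sigma(z,\zeta)|=|z\zeta|/|\zeta|$, the numbers $r_\pm(z)$ are the singular values of $z$.
The open set $\hat\Omega:=\{z\mid S_z\subset\Omega\}$ is connected.

We recall the following facts from \cite{Wa,AW}. The connection $\sigma^*A$ makes
$\FF:=\sigma^*E$ a holomorphic Hermitian bundle over $\hat\Omega\times\PP^1$ with trivial
determinant. It is the pull-back of a holomorphic bundle over an open set of $\PP^3$ by
$(z,\zeta)\mapsto[z\zeta:\zeta]$. Let $\FF_z$ be its restriction to $\{z\}\times\PP^1$.
Then $J$ is the set of $z$ for which $\FF_z$ is non-trivial, or equivalently
$H^0(\FF_z(-1))\neq0$. It is closed and contains no real point.
The spaces $V_z:=H^0(\FF_z)$ form a holomorphic $SL(2,\C)$-bundle $V$ over $\hat\Omega\setminus J$.
It carries a holomorphic connection $\nabla$ such that $(V,\nabla)$ restricts to $(E,A)$ over
$\Omega$, and such that the following holds. Set
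\[ X_k(\zeta):=\zeta_2\frac{\partial}{\partial z_{k1}}-\zeta_1\frac{\partial}{\partial z_{k2}}
 \qquad(k=1,2).\]
If $\zeta$ is fixed and $s$ is a local section of $V$ whose value
$s(z)(\zeta)\in E_{\sigma(z,\zeta)}$ depends only on $z\zeta$, then
\begin{equation}\label{eq: Ward}
 \nabla_{X_k(\zeta)}s=0\qquad(k=1,2).
\end{equation}
In particular the six gauge invariant functions
\[ \langle F_i,F_i\rangle\quad(1\leq i\leq3),\qquad
 \langle[F_i,F_j],[F_i,F_j]\rangle\quad(1\leq i<j\leq3) \]
continue holomorphically to $\hat\Omega\setminus J$. We call them $P_1,\dots,P_6$, in this order.

For $z\notin J$ and $\zeta,\eta\in\PP^1$, let
\[ g_z(\zeta,\eta):E_{\sigma(z,\eta)}\to E_{\sigma(z,\zeta)} \]
be the map which sends $s(\eta)$ to $s(\zeta)$ for $s\in V_z$. It has determinant one, so
$\norm{g_z(\zeta,\eta)}\geq1$.

Fix $\zeta$ and $\eta$. Near a point of $\hat\Omega$, choose an effective divisor $Z$ on $\PP^1$
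which avoids $\zeta,\eta$ and satisfies $H^1(\FF_z(Z-\eta))=0$. The restriction map
\[ M(z):H^0(\FF_z(Z))\to\FF_z(Z)|_Z\oplus\FF_z|_\eta \]
is a holomorphic square matrix with kernel $H^0(\FF_z(-1))$. Its determinant is the local
expression of the canonical section of the determinant line bundle of the family $\FF_z(-1)$.
It defines $J$ as a divisor. By Cramer's rule,
\begin{equation}\label{eq: Cramer}
 \tau(z)\,g_z(\zeta,\eta)\text{ is holomorphic in $z$, for every local equation $\tau$ of $J$.}
\end{equation}

\section{Outline of the proofs of the main theorems}\label{sec: outline}

The energy, the divisor $J$ and a regularized determinant $m(z)$ on the sphere $S_z$ play the roles
of Nevanlinna's characteristic, counting and proximity functions \cite{Ha}.
The first main theorem says that the first is the sum of the other two.
For a reducible connection all the energy is carried by $m$, so a second main theorem has to use
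irreducibility in an essential way.

The first step is a bound for the functions $P_j$ at complex points. The bound that comes directly
from $V$ is exponential in $m$, and is useless. We show that in a suitable gauge every entry of
$\nabla$ is a linear combination of logarithmic derivatives of three scalar functions.
It follows that the mean of $\log^+|P_j|$ is bounded by the \emph{logarithm} of the mean of $m$.
So if there are few poles, the $P_j$ behave like rational functions of small degree, and there
are real balls of controlled radius on which all of them are almost constant.

The second step takes place in $\R^4$. If the $P_j$ are almost constant on a ball and $A$ is
irreducible, then the curvature provides a frame in which the connection matrix is of size at most
$|F|^{1/2}$. The Chern--Simons formula then bounds the energy of the ball by a universal constant.
Together the two steps bound the energy by a power of the number of poles and of the logarithm of
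the energy of a slightly larger region. An iteration removes the logarithm.

\section{The first main theorem}\label{sec: FMT}

\subsection{The proximity function}
We give $\PP^1$ and $\OO(-1)$ their Fubini--Study metrics. Let $\Box_z=\bar\partial^*\bar\partial$
be the Laplacian on the sections of $\FF_z(-1)$, and let $\Box$ be the same operator for the
trivial Hermitian bundle in place of $\FF_z$. Using zeta-regularized determinants, we define
\[ m(z):=-\frac12\log\frac{\det\Box_z}{\det\Box}\qquad(z\in\hat\Omega). \]
This function vanishes at real points and is $+\infty$ on $J$. It is unchanged when $A$ and $z$
are translated or dilated together.

We use the theorems of Quillen \cite{Qu} and Bismut--Gillet--Soul\'e
\cite[Part I, Theorems 0.1--0.3]{BGS}. The Todd form of $\PP^1$ cancels the Chern character form of
$\OO(-1)$, and $\FF$ has trivial determinant. So in our situation they say the following.

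(Q1) The Quillen metric on the determinant line bundle is smooth. The norm of the canonical
section is a constant multiple of $e^{-m}$, and the first Chern form is the fibre integral of the
Chern form $c_2(\FF)$.

(Q2) If the Hermitian metric of $\FF_z$ is changed without changing its determinant, then $m(z)$
changes by a universal positive multiple of Donaldson's functional of the two metrics.

\begin{proposition}\label{prop: PL}
Let $Y$ be a relatively compact Borel subset of $\Omega$, and let $U\subset\hat\Omega$ be an open set
such that $S_z\subset Y$ for $z\in U$. Set
\[ \Psi_Y(z):=\int_Y\log|\det(z-a)|\,d\mu(a). \]
Then
\begin{equation}\label{eq: PL}
 dd^c(\Psi_Y-m)=[J]\quad\text{on }U .
\end{equation}
If $\tau$ is a holomorphic function on $U$ with divisor $J$, then $h:=\Psi_Y-m-\log|\tau|$ is
pluriharmonic, and
\begin{equation}\label{eq: Osborn}
 2|F|^2=-\Delta^2h-\Delta^2\log|\tau|\quad\text{on }U\cap\R^4,
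\end{equation}
where $\Delta$ is the Laplacian of $\R^4$.
\end{proposition}

\begin{proof}
Since $A$ is ASD, $c_2(\FF)=\sigma^*\mu$. The map $\sigma$ is a submersion, and its fibre over $a$
is the complex submanifold $\{(z,\zeta)\mid(z-a)\zeta=0\}$ with its complex orientation.
This fibre projects birationally onto the quadric $Q_a:=\{z\mid\det(z-a)=0\}$.
So (Q1) and the Poincar\'e--Lelong formula give
\begin{equation}\label{eq: PL2}
 dd^cm=\int[Q_a]\,d\mu(a)-[J].
\end{equation}
A quadric $Q_a$ can meet $U$ only if $a\in Y$, and (\ref{eq: PL}) follows. The function $\Psi_Y$ is
plurisubharmonic and $m+\log|\tau|$ is smooth, so the definition of $h$ holds at every point.
On real points $m=0$ and $\det(x-a)=|x-a|^2$. Since $\Delta^2\log|x|^2=-16\pi^2\delta_0$,
we get (\ref{eq: Osborn}).
\end{proof}

\begin{proposition}\label{prop: positivity}
For $z\in\hat\Omega\setminus J$ we have $m(z)\geq0$ and
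\[ \int_{\PP^1\times\PP^1}\log\norm{g_z(\zeta,\eta)}\,d\zeta\,d\eta\leq C(1+m(z)). \]
\end{proposition}

\begin{proof}
Trivialize $\FF_z$ by $V_z$. The Hermitian metric of $\FF_z$ becomes a map $H$ from $\PP^1$ to the
hyperbolic $3$-space of Hermitian metrics of determinant one on $V_z$. Let $H_0$ be its center
of mass, and write $H=H_0e^{s}$. Then $s$ is a trace-free Hermitian matrix function with $\int s=0$.
The metric $H_0$ is flat. By (Q2) and the formula for Donaldson's functional
\cite[proof of Lemma 24]{Do},
\[ m(z)=c\int_{\PP^1}\sum_{i,j}\psi(\ell_i-\ell_j)\,|(\bar\partial s)_{ij}|^2,\qquad
 \psi(x):=\frac{e^x-x-1}{x^2}. \]
Here $\ell_1,\ell_2$ are the eigenvalues of $s$, and the entries are taken in an orthonormal
eigenbasis. Since $\psi(x)\geq c/(1+|x|)$,
\[ m(z)\geq c\int\frac{|ds|^2}{1+|s|}\geq0 .\]
The Poincar\'e and Cauchy--Schwarz inequalities give
\[ \int|s|\leq C\int|ds|\leq C\Bigl(m(z)\int(1+|s|)\Bigr)^{1/2}. \]
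Hence $\int|s|\leq C(1+m(z))$. Finally
$\log\norm{g_z(\zeta,\eta)}\leq\frac12(|s(\zeta)|+|s(\eta)|)$.
\end{proof}

\subsection{Jensen's formula along complex lines}
Suppose that $\Omega$ is centered at the origin. Let $\xi\in\C^4$ be an invertible matrix such that
$\C\xi\cap\hat\Omega$ is not contained in $J$. (This is automatic for real $\xi\neq0$.)
On the interval of those $t\in\R$ with $e^t\xi\in\hat\Omega$, we set
\[ m(t,\xi):=\frac1{2\pi}\int_0^{2\pi}m(e^{t+i\theta}\xi)\,d\theta, \]
and we define two positive measures, counting with multiplicity:
\[ \nu_\xi:=\sum_{w\xi\in J}\delta_{\log|w|},\qquad
 \mu_\xi:=\int\sum_{\det(w\xi-a)=0}\delta_{\log|w|}\ d\mu(a). \]

\begin{theorem}[First main theorem]\label{thm: FMT}
The function $m(t,\xi)$ is non-negative, and
\[ \frac{\partial^2}{\partial t^2}m(t,\xi)=\mu_\xi-\nu_\xi .\]
If $\xi\in S^3$, then $\mu_\xi([a,b])=2\mu(S^3\times[a,b])$.
\end{theorem}

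\begin{proof}
Restrict the local identity $m=\Psi_Y-\log|\tau|-h$ to the line $\C\xi$ and apply Jensen's formula.
For $\xi\in S^3$, both roots of $\det(w\xi-a)=w^2-2(\xi\cdot a)w+|a|^2$ have modulus $|a|$.
\end{proof}

For $\Omega=\R^4$ and $\xi\in S^3$, two integrations give the familiar form $m+N=T$:
\[ m(t,\xi)+\int_{-\infty}^t\nu_\xi((-\infty,s])\,ds=2\int_{-\infty}^t\mu(\{|x|\leq e^s\})\,ds .\]

\begin{lemma}\label{lem: m bounded}
If $A$ is defined near $S^3\times[t-1,t+1]$ and $|F|\leq d$ there in the product metric, then
$m(t,\xi)\leq C(d)$ for all $\xi\in S^3$.
\end{lemma}

\begin{proof}
We can assume $t=0$. Let $Y=\{e^{-1}\leq|x|\leq e\}$. By (\ref{eq: PL}), the function
$u(w):=\Psi_Y(w\xi)-m(w\xi)$ is subharmonic on the annulus $e^{-1}<|w|<e$.
We have $u(w)\leq\Psi_Y(w\xi)\leq C(d)$. Since $\mu$ has bounded density on $Y$, we also have
$u(1)=\Psi_Y(\xi)\geq-C(d)$. Hence $u$ is bounded in $L^1$ on smaller annuli in terms of $d$.
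Its circle means are convex in $\log|w|$, so the mean over $|w|=1$ is at least $-C(d)$.
This bounds $m(0,\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bounded}]
The function $\phi(t)=m(t,\xi)$ satisfies $0\leq\phi\leq C(d)$ and $\phi''\leq\mu_\xi\leq C(d)\,dt$
on $\R$. Therefore its one-sided derivatives are bounded in terms of $d$.
By Theorem \ref{thm: FMT}, the quantity to be estimated is $|\phi'(b+)-\phi'(a-)|$.
\end{proof}

\section{The lemma on the logarithmic derivative}\label{sec: LDL}

\subsection{A gauge defined by three sections}
The next proposition is a relative of Yang's $R$-gauge \cite{Ya} and of the bilinear form of the
ASD equation \cite{SOM}. What matters for us is that nothing but logarithmic derivatives appears
in it. The proof uses that the rank is two.

\begin{proposition}\label{prop: three}
Let $\zeta^1,\zeta^2,\zeta^3$ be distinct points of $\PP^1$. Let $s_1,s_2,s_3$ be local holomorphic
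sections of $V$ such that $s_j$ satisfies (\ref{eq: Ward}) for $\zeta=\zeta^j$. Suppose that the functions
\[ f_1:=s_2\wedge s_3,\qquad f_2:=s_3\wedge s_1,\qquad f_3:=s_1\wedge s_2 \]
do not vanish. Then, in the frame $(f_1s_1,f_2s_2)$, every coefficient of the connection matrix of
$\nabla$ is a linear combination of the functions $\partial\log f_j/\partial z_l$.
The coefficients of these combinations are constants, which are bounded as long as the $\zeta^j$
stay apart from each other.
\end{proposition}

\begin{proof}
Choose representatives with $\zeta^1+\zeta^2+\zeta^3=0$. Fix $k\in\{1,2\}$ and set
$X^j:=X_k(\zeta^j)$, so that $X^1+X^2+X^3=0$. The sections $t_j:=f_js_j$ satisfy
\[ t_1+t_2+t_3=0,\qquad t_1\wedge t_2=f_1f_2f_3,\qquad\nabla_{X^j}t_j=(X^j\log f_j)\,t_j .\]
Let $A_j$ be the connection matrix in the frame $(t_1,t_2)$, evaluated on $X^j$. With the standard
basis $e_1,e_2$ of $\C^2$ we get
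\begin{gather*}
 A_1e_1=(X^1\log f_1)e_1,\qquad A_2e_2=(X^2\log f_2)e_2,\\
 (A_1+A_2)(e_1+e_2)=-(X^3\log f_3)(e_1+e_2),\\
 \tr A_j=X^j\log(f_1f_2f_3)\quad(j=1,2).
\end{gather*}
These are eight linear equations with constant coefficients for the eight entries of $A_1$ and $A_2$.
Suppose that the right hand sides vanish. The first and last lines give
\[ A_1=\begin{pmatrix}0&\beta\\0&0\end{pmatrix},\qquad
 A_2=\begin{pmatrix}0&0\\\gamma&0\end{pmatrix},\]
and then the middle line gives $\beta=\gamma=0$. So the system is invertible.
The four vectors $X_k(\zeta^1),X_k(\zeta^2)$ $(k=1,2)$ form a basis of $\C^4$, and the claim follows.
\end{proof}

\subsection{The estimate}

\begin{theorem}\label{thm: LDL}
The functions $P_j$ are meromorphic on $\hat\Omega$, and $\tau^8P_j$ is holomorphic for every local
equation $\tau$ of $J$. Moreover there is a universal constant $0<c_0<1$ with the following property.
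If $B(z_*,1)\subset\hat\Omega$, $K\geq2$ and
\[ \int_{B(z_*,1)}m+\vol(J\cap B(z_*,1))\leq K, \]
then
\[ \int_{B(z_*,c_0)}\log^+|P_j|\leq C\log K\qquad(1\leq j\leq6). \]
\end{theorem}

\begin{proof}
In this proof $B_r$ means $B(z_*,r)$. By Lemma \ref{lem: equation}, $J$ has an equation $\tau$ on
$B_{1/2}$ with $\norm{\log|\tau|}_{L^1}\leq CK$. Set
\[ G(z,\zeta,\eta):=\log\norm{g_z(\zeta,\eta)}+\bigl|\log|\tau(z)|\bigr|\geq0 .\]
By Proposition \ref{prop: positivity}, the integral of $G$ over $B_{1/2}\times\PP^1\times\PP^1$
is at most $CK$.

Fix four disjoint closed discs $D_0,\dots,D_3$ in $\PP^1$. Given $\zeta^j\in D_j$ and $z_0\in\C^4$,
define matrices $p_j(z)$ $(j=1,2,3)$ by
\[ p_j(z)\zeta^j=z\zeta^j,\qquad p_j(z)\zeta^0=z_0\zeta^0 .\]
The map $(z,z_0)\mapsto p_j(z)$ is linear and surjective, uniformly in the $\zeta$'s, and
$p_j(z_0)=z_0$. Choose $c_0<1/10$ so that $p_j(z)\in B_{1/2}$ whenever $z,z_0\in B_{5c_0}$.
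If $(z,z_0,\zeta^0,\dots,\zeta^3)$ is uniformly distributed in
$B_{5c_0}\times B_{c_0}\times D_0\times\dots\times D_3$, then each triple $(p_j(z),\zeta^j,\zeta^0)$
has a bounded density. By Fubini's theorem we can therefore fix $z_0\in B_{c_0}$ and
$\zeta^j\in D_j$ so that
\begin{equation}\label{eq: good choice}
 \bigl|\log|\tau(z_0)|\bigr|+\int_{B_{5c_0}}\Bigl(\sum_jG(p_j(z),\zeta^j,\zeta^0)
 +\sum_{i\neq j}G(z,\zeta^i,\zeta^j)\Bigr)dz\leq CK ,
\end{equation}
where $i$ and $j$ run from $1$ to $3$. In particular $z_0\notin J$.

Take unit vectors $v_1,v_2,v_3\in E_{\sigma(z_0,\zeta^0)}$ with $|v_i\wedge v_j|\geq1/2$ for $i\neq j$.
Note that $\sigma(p_j(z),\zeta^0)=\sigma(z_0,\zeta^0)$ and $\sigma(p_j(z),\zeta^j)=\sigma(z,\zeta^j)$.
So, where $\tau$ and $\tau\circ p_j$ do not vanish, we can define a holomorphic section $s_j$ of $V$ by
\[ s_j(z)(\zeta^j):=g_{p_j(z)}(\zeta^j,\zeta^0)\,v_j .\]
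The right hand side depends only on $z\zeta^j$. Hence $s_j$ satisfies (\ref{eq: Ward}) for
$\zeta=\zeta^j$.

Consider $f_3=s_1\wedge s_2$. Evaluating at $\zeta^1$, we get
\[ f_3(z)=g_{p_1(z)}(\zeta^1,\zeta^0)v_1\wedge g_z(\zeta^1,\zeta^2)\,g_{p_2(z)}(\zeta^2,\zeta^0)v_2 .\]
Set $q_3:=\tau\cdot(\tau\circ p_1)\cdot(\tau\circ p_2)$. By (\ref{eq: Cramer}), both $q_3$ and $q_3f_3$
are holomorphic on $B_{5c_0}$. We have $q_3(z_0)=\tau(z_0)^3$ and $f_3(z_0)=v_1\wedge v_2$.
So by (\ref{eq: good choice}), both $u=q_3$ and $u=q_3f_3$ satisfy
\[ \int_{B_{5c_0}}\log^+|u|\leq CK,\qquad\log|u(z_0)|\geq-CK .\]
We apply Lemma \ref{lem: scalar} on $B(z_0,4c_0)$, and note that $B_{c_0}\subset B(z_0,2c_0)$.
The same argument works for $f_1$ and $f_2$. We get
\[ \int_{B_{c_0}}\log^+|\partial^\alpha\log f_i|\leq C\log K\qquad(|\alpha|=1,2;\ i=1,2,3). \]
By Proposition \ref{prop: three}, each $P_j$ is a polynomial with bounded coefficients in these
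derivatives. It is homogeneous of weight $4$ or $8$ when $\partial^\alpha\log f_i$ is given the
weight $|\alpha|$. This proves the estimate.

After a dilation, the argument applies near any point of $\hat\Omega$. It shows that $P_j$ is
meromorphic with poles of order at most $8$. Since $P_j$ is holomorphic outside $J$, the
function $\tau^8P_j$ is holomorphic.
\end{proof}

\section{Slowly varying curvature has small energy}\label{sec: local}

\subsection{A frame defined by the curvature}
Where $F_1\neq0$, we set $\mathbf{e}:=F_1/|F_1|$ and write
\[ F=\omega\otimes\mathbf{e}+G,\qquad G=\omega_2\otimes G_2+\omega_3\otimes G_3,\qquad
 G_2,G_3\perp\mathbf{e}. \]
The $2$-form $\omega$ is anti-self-dual, so $|\omega\wedge\alpha|=|\omega||\alpha|/\sqrt2$ for every
$1$-form $\alpha$. Also $|\omega|\geq|F_1|$. The component of the Bianchi identity
$d\omega\otimes\mathbf{e}+\omega\wedge\nabla\mathbf{e}+d_AG=0$ orthogonal to $\mathbf{e}$
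therefore gives
\begin{equation}\label{eq: Bianchi}
 |F_1|\,|\nabla\mathbf{e}|\leq C|\nabla G| .
\end{equation}
Suppose that all commutators $[F_i,F_j]$ vanish identically. If $A$ is flat, it is trivial.
Otherwise we can assume $F_1\neq0$ on some ball. There $G=0$, so $\mathbf{e}$ is parallel, and
$A$ is reducible over $\Omega$ by unique continuation \cite[Lemma 4.3.21]{DK}. The converse is clear. Thus
\begin{equation}\label{eq: irreducible}
 A\text{ is irreducible}\iff\text{one of }P_4,P_5,P_6\text{ is not identically zero}.
\end{equation}

\begin{lemma}\label{lem: frame}
Let $A$ be irreducible and $B_\R(x,r)\subset\Omega$. Suppose that each $P_j$ either vanishes
identically or satisfies $\sup P_j\leq2\inf P_j$ on $B_\R(x,r)$. Then $r^2|F(x)|\leq C$.
\end{lemma}

\begin{proof}
By a dilation we can assume $|F(x)|=1$. We have to bound $r$, and we can assume $r\geq4$.
Renumber the $F_i$ so that $|F_1(x)|$ is the largest and
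$\varepsilon:=|G_2(x)|\geq|G_3(x)|$. By (\ref{eq: irreducible}) and analyticity, some commutator is
non-zero throughout the ball. Hence $\varepsilon>0$. Since $|G_j|$ is a fixed multiple of
$|[F_1,F_j]|/|F_1|$, the hypothesis gives
\[ \tfrac12\leq|F|^2\leq2,\qquad|F_1|\geq c,\qquad|G_2|\geq c\varepsilon,\qquad|G|\leq C\varepsilon \]
on $B_\R(x,r)$. By elliptic regularity, $\nabla F$ and $\nabla^2F$ are bounded by $C$ on
$B_\R(x,r-1)$. The same is then true of the first two derivatives of $\mathbf{e}$ and of
$k_j:=\langle F_j,F_1\rangle/|F_1|^2$.

We claim that
\begin{equation}\label{eq: G}
 |\nabla^*\nabla G|\leq C(\varepsilon+|\nabla G|)\quad\text{on }B_\R(x,r-1).
\end{equation}
By the Weitzenb\"ock formula, $\nabla^*\nabla F_i$ is a constant multiple of the commutator of the
other two components. So $|\nabla^*\nabla F_i|\leq C\varepsilon$. Since $G_j=F_j-k_jF_1$,
\[ \nabla^*\nabla G_j=\nabla^*\nabla F_j-k_j\nabla^*\nabla F_1+2\nabla k_j\cdot\nabla F_1
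 -(\nabla^*\nabla k_j)F_1 .\]
The component orthogonal to $\mathbf{e}$ is bounded by $C(\varepsilon+|\nabla\mathbf{e}|)$, and we
apply (\ref{eq: Bianchi}). For the other component we differentiate
$\langle G_j,\mathbf{e}\rangle=0$ twice:
\[ \langle\nabla^*\nabla G_j,\mathbf{e}\rangle
 =2\langle\nabla G_j,\nabla\mathbf{e}\rangle-\langle G_j,\nabla^*\nabla\mathbf{e}\rangle .\]
This proves (\ref{eq: G}). By the interior $W^{2,p}$ estimate with $p>4$ in local Coulomb gauges,
(\ref{eq: G}) and $|G|\leq C\varepsilon$ imply $|\nabla G|\leq C\varepsilon$ on $B_\R(x,r-2)$.

Therefore the orthonormal sections $\mathbf{e}$ and $G_2/|G_2|$ of $\ad E$ have covariant derivatives
bounded by $C$. They define a gauge in which the connection matrix $a$ satisfies $|a|\leq C$.
Stokes' theorem gives
\[ c(r-2)^4\leq\int_{B_\R(x,r-2)}|F|^2
 =\int_{\partial B_\R(x,r-2)}\tr\bigl(a\wedge F-\tfrac13a^3\bigr)\leq C(r-2)^3 .\]
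Hence $r\leq C$.
\end{proof}

\subsection{The local energy estimate}

\begin{proposition}\label{prop: local}
Let $A$ be irreducible, $x_0\in\R^4$ and $B_\R(x_0,2)\subset\Omega$. Set $B:=B(x_0,1)$.
Suppose that $K,D\geq2$ and
\[ \mu(B_\R(x_0,2))+\int_Bm\leq K,\qquad
 \vol(J\cap B)+\sum_{P_j\not\equiv0}\int_B\bigl|\log|P_j|\bigr|\leq D .\]
Then, for $0<\varepsilon<1/10$,
\[ \mu(B_\R(x_0,1/8))\leq C\varepsilon K+C(D/\varepsilon)^{100}. \]
\end{proposition}

\begin{proof}
Assume $x_0=0$. By Lemma \ref{lem: equation}, $J$ has an equation $\tau$ on $B(1/2)$ with
$\norm{\log|\tau|}_{L^1}\leq CD$. Apply Proposition \ref{prop: PL} with $U=B(1/2)$ and $Y=B_\R(0,1)$.
The pluriharmonic function $h$ has $L^1$-norm at most $C(K+D)$. Hence $H:=-\Delta^2h$ has Lipschitz
constant at most $C(K+D)$ on $B_\R(0,3/8)$, and
\begin{equation}\label{eq: H}
 2|F|^2=H-\Delta^2\log|\tau| .
\end{equation}

Let $x\in B_\R(0,1/4)$. We apply Lemma \ref{lem: slow} on the ball $B(x,\varepsilon)$ to the
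holomorphic functions $\tau$ and $\tau^8P_j$ $(P_j\not\equiv0)$. When this ball is rescaled to unit
size, their logarithms have $L^1$-norm at most $CD\varepsilon^{-8}$. So there are a real point $x'$ and
a ball $B(x',r)\subset B(x,\varepsilon)$ with $r=c\,\varepsilon^{25}D^{-3}$, on which each of these
logarithms differs from its value at $x'$ by at most $1/100$. Then $\log|P_j|$ differs from its value
at $x'$ by at most $9/100$, and Lemma \ref{lem: frame} gives $|F(x')|^2\leq Cr^{-4}$.
Since $\log|\tau|$ is pluriharmonic on $B(x',r)$, we also have $|\Delta^2\log|\tau||\leq Cr^{-4}$ at $x'$.
So $|H(x')|\leq Cr^{-4}$ by (\ref{eq: H}), and
\[ |H(x)|\leq Cr^{-4}+C\varepsilon(K+D)\leq C\varepsilon K+C(D/\varepsilon)^{100}. \]
Now integrate (\ref{eq: H}) against a cut-off function $\chi\geq0$ which is supported in $B_\R(0,1/4)$
and equal to $1$ on $B_\R(0,1/8)$. The last term contributes $-\int\Delta^2\chi\cdot\log|\tau|\,dx$,
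which is at most $CD$ by Lemma \ref{lem: real}.
\end{proof}

\section{Proof of the second main theorem}\label{sec: SMT}

In this section $A$ is an ASD connection over $S^3\times(-1,\infty)$, and $C_A$ denotes constants
depending only on $A$. For $b\leq5/2$ the set $W_b(t)$ is a compact subset of $\hat\Omega$.
Let $\lambda:=|z|^{-8}dz$ be the scale invariant measure on $\C^4\setminus\{0\}$. Writing
$z=e^s\xi$ with $\xi\in W_b(0)$, we have $\lambda=ds\,d\xi$. Here $d\xi$ is a finite measure on the
hypersurface $W_b(0)$, which is comparable to the surface measure and invariant under
$\xi\mapsto e^{i\theta}\xi$.

\subsection{Two consequences of Jensen's formula}
If $\phi''\leq\alpha$ on a neighborhood of $[0,t]$ for a positive measure $\alpha$, and $t\geq1$, then
\begin{equation}\label{eq: concave}
 \phi(t)\leq t\phi(1)-(t-1)\phi(0)+t\,\alpha([0,t]),
\end{equation}
because $\phi(s)-\int_{[0,s]}(s-u)\,d\alpha(u)$ is concave on $[0,t]$.

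\begin{lemma}\label{lem: global}
For $t\geq1$ and $P_j\not\equiv0$,
\[ \int_{W_{5/2}(t)}m\,d\lambda\leq C_At^2(1+\En(t)),\qquad
 \int_{W_{3/2}(t)}\log|P_j|\,d\lambda\geq-C_At^2(1+n(t)). \]
\end{lemma}

\begin{proof}
Locally, $m$ and $\log|P_j|$ are differences of plurisubharmonic functions. So they are integrable
over $W_b(1)$ and over the Lipschitz hypersurfaces $W_b(0)$ and $eW_b(0)$.

Let $\xi\in W_{5/2}(0)$. If $\det(w\xi-a)=0$, then $a\in S_{w\xi}$ and hence
$\frac25|w|\leq|a|\leq|w|$. So $\mu_\xi([0,s])\leq C_A+2\En(s)$. By Theorem \ref{thm: FMT} and
(\ref{eq: concave}), for almost every $\xi$ and all $s\geq1$,
\begin{equation}\label{eq: m growth}
 m(s,\xi)\leq s\,m(1,\xi)+s\,(C_A+2\En(s)).
\end{equation}
We integrate this over $\xi$ and $s\in[1,t]$, and get the first inequality.

For the second one, let $\phi(s)$ be the mean of $-\log|P_j(e^{s+i\theta}\xi)|$ over $\theta$.
Since $\tau^8P_j$ is holomorphic, $\phi''\leq8\nu_\xi$ for almost every $\xi$. The projection
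$\C^4\setminus\{0\}\to\PP^3$ has differential of norm at most $C/|z|$, and it sends $d\xi$ to a
multiple of the Fubini--Study volume on the image of $W_{3/2}(0)$. The area formula for its
restriction to $J$ gives
\[ \int_{W_{3/2}(0)}\nu_\xi([0,s])\,d\xi\leq Cn(s). \]
We apply (\ref{eq: concave}) and integrate as before.
\end{proof}

\subsection{Proof of Theorem \ref{thm: SMT}}
We begin with the bound for $n(t)$. Take a cut-off function $\chi\geq0$ which is supported in
$W_{5/2}(t+1)$, is equal to $1$ on $W_2(t)\setminus W_2(1)$, and satisfies
$|z|^k|\nabla^k\chi|\leq C$ for $k\leq2$. Pair (\ref{eq: PL2}) with
$\chi|z|^{-6}(dd^c|z|^2)^3$. A quadric $Q_a$ meets the support only if $2/5\leq|a|\leq e^{t+1}$, and
only where $|z|$ is comparable to $|a|$. So it contributes at most $C$. We get
\[ n(t)\leq C_A+C\En(t+1)+C\int_{W_{5/2}(t+1)}m\,d\lambda ,\]
and Lemma \ref{lem: global} gives the second inequality of the theorem.

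For the first inequality we can assume $t\geq2$. Take $t\leq s<s'\leq t+1$ and set
\[ \delta:=s'-s,\qquad s'':=s+\delta/2,\qquad X:=\frac{t+n(t+1)}{\delta},\qquad
 L:=\log(3+\En(s')). \]
Each of $t$, $n(t+1)$ and $1/\delta$ is at most $X$. We put $r(z):=c_1\delta|z|$, where $c_1$ is a
small universal constant. We will use that $r_\pm$ are Lipschitz functions, comparable to $|z|$ on
$W_2(t+1)$. When a ball of radius $r$ is dilated to unit size, $P_j$ is multiplied by $r^4$ or $r^8$.

\emph{Step 1.} For $z\in W_{3/2}(s'')\setminus W_{3/2}(1)$ we have $B(z,r(z))\subset W_2(s')$.
Dilate this ball to unit size. By Lemma \ref{lem: global}, the hypothesis of
Theorem \ref{thm: LDL} holds with $K=C_AX^{10}(1+\En(s'))$. Since $r(z)\geq c\delta$, the mean of
$\log^+|P_j|$ over $B(z,c_0r(z))$ is at most $C_AXL$. We cover
$W_{3/2}(s'')\setminus W_{3/2}(1)$ by such balls with bounded overlap. Their total $\lambda$-measure
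is at most $Ct$, so
\[ \int_{W_{3/2}(s'')}\log^+|P_j|\,d\lambda\leq C_AX^2L .\]
Since $|\log u|=2\log^+u-\log u$, Lemma \ref{lem: global} now gives, for $P_j\not\equiv0$,
\[ \int_{W_{3/2}(s'')}\bigl|\log|P_j|\bigr|\,d\lambda\leq C_AX^3L .\]

\emph{Step 2.} For real $x$ with $e\leq|x|\leq e^s$ we have $B(x,2r(x))\subset W_{3/2}(s'')$.
Dilate $B(x,r(x))$ to unit size. This changes $\log|P_j|$ by at most $CX$.
So the hypotheses of Proposition \ref{prop: local} hold with
\[ K=C_AX^{10}(1+\En(s')),\qquad D=C_AX^{11}L .\]
The shell $e\leq|x|\leq e^s$ is covered by at most $Ct\delta^{-4}\leq CX^5$ balls $B_\R(x,r(x)/8)$.
Hence, for $0<\varepsilon<1/10$,
\[ \En(s)\leq\En(1)+C_A\,\varepsilon X^{15}(1+\En(s'))+C_AX^5(X^{11}L/\varepsilon)^{100}. \]
Take for $\varepsilon$ a small multiple of $X^{-15}$, so that the second term is at most
$\frac14(1+\En(s'))$. In the last term we use $L^{100}\leq C(1+\En(s'))^{1/2}$ and Young's inequality.
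With a universal exponent $\kappa$ we obtain
\begin{equation}\label{eq: iterate}
 \En(s)\leq\frac12\En(s')+C_A\Bigl(\frac{t+n(t+1)}{s'-s}\Bigr)^\kappa .
\end{equation}

\emph{Step 3.} Choose $0<q<1$ with $q^\kappa>1/2$, and set $s_k:=t+1-q^k$. We apply (\ref{eq: iterate})
to the pairs $(s_k,s_{k+1})$ successively. Since $\En(s_k)\leq\En(t+1)<\infty$,
\[ \En(t)\leq C_A(t+n(t+1))^\kappa\sum_{k\geq0}2^{-k}\bigl(q^k(1-q)\bigr)^{-\kappa}. \]
The series converges, and the theorem is proved. \qed

\begin{example}\label{ex: exponent}
Regard $x$ as a quaternion, and write $\mathrm{Im}(\bar x\,dx)=\theta_1\mathbf{i}+\theta_2\mathbf{j}
+\theta_3\mathbf{k}$ and $s=|x|^2$. The connection
$f_1(s)\theta_1\mathbf{i}+f_2(s)\theta_2\mathbf{j}+f_3(s)\theta_3\mathbf{k}$ is ASD if
$f_1'=-f_2f_3$ and cyclically. Then $|F|^2$ is the cyclic sum $16\sum(f_1-sf_2f_3)^2$.
The basic instanton has $f_i=1/(s+1)$. Consider instead the well-known solution
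\[ f_1=f_2=\frac1{\sinh(s+1)},\qquad f_3=\coth(s+1), \]
which is an instanton in a constant abelian field (compare \cite{Mi}).
Here $|F|^2\to16$ at infinity, so $\En(t)\asymp e^{4t}$.

The connection is invariant under left multiplication by unit quaternions. Hence $J$ is a union of
quadrics $\{\det z=a\}$ with $a\neq0$. By (\ref{eq: Osborn}), a component of multiplicity $k$ gives
$|F|^2$ the leading singularity $48ka^2(s-a)^{-4}$. Comparing with the formula for $|F|^2$, we find that
$J$ is the divisor of $\sinh(\det z+1)$. So $A$ is irreducible and $n(t)\asymp e^{2t}$.
Therefore $\kappa\geq2$ in Theorem \ref{thm: SMT}, and Theorem \ref{thm: bounded} fails without a
growth condition.
\end{example}

\section{Proofs of the Picard and Landau theorems}\label{sec: Picard}

\subsection{From polynomial growth to finite energy}

\begin{lemma}\label{lem: finite}
Let $A$ be an ASD connection over $S^3\times(-1,\infty)$. Suppose that $\En(t)$ grows at most
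polynomially, and that $\nu_\xi([0,\infty))$ is bounded for $\xi\in S^3$. Then $\En(t)$ is bounded.
\end{lemma}

\begin{proof}
Let $\bar\nu$ be the mean of $\nu_\xi|_{[0,\infty)}$ over $\xi\in S^3$. It is a finite measure.
Let $v(t)\geq0$ be the mean over $\xi\in S^3$ of
\[ \int_0^\pi m(e^{t+i\theta}\xi)\sin\theta\,d\theta .\]
The inequality (\ref{eq: m growth}) holds for every $\xi\in S^3$. Together with
Lemma \ref{lem: m bounded}, it shows that $v$ grows at most polynomially.

The function $m(e^{t+i\theta}\xi)$ is smooth near $\theta=0$ and $\theta=\pi$, and vanishes on these
two lines. By Proposition \ref{prop: PL}, its Laplacian $\partial_t^2+\partial_\theta^2$ is $2\pi$ times
the difference of two measures: the $\mu$-integral of the roots of $\det(e^{t+i\theta}\xi-a)$, and the
points of $J$. The root in the strip $0<\theta<\pi$ has $t=\log|a|$, and $\theta$ is the angle between
$a$ and $\xi$. The mean over $\xi$ of the sine of this angle is a positive constant.
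Integrating by parts in $\theta$, we get
\begin{equation}\label{eq: Carleman}
 v''-v\geq c\,d\En-2\pi\bar\nu\quad\text{on }(0,\infty).
\end{equation}
The function $w(t):=\pi\int e^{-|t-s|}\,d\bar\nu(s)$ is bounded and satisfies $w''-w=-2\pi\bar\nu$.
So $y:=v-w$ satisfies $y''\geq y$. By the maximum principle and the polynomial growth,
$y(t)\leq|y(1)|e^{1-t}+\varepsilon e^t$ for all $t\geq1$ and $\varepsilon>0$. Hence $v$ is bounded on
$[1,\infty)$. If $\En$ were unbounded, then (\ref{eq: Carleman}) and $v\geq0$ would give
$v'(t)\to+\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: Picard}]
Suppose that $A$ extends smoothly over the origin. Since $J$ is closed and $0\notin J$, a small ball
about the origin contains no jumping sphere.

Conversely, suppose that some punctured ball contains no jumping sphere. The quaternionic inversion
$x\mapsto x^{-1}$ preserves the orientation and round spheres. After this inversion and a dilation, we
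have an irreducible ASD connection over $S^3\times(-1,\infty)$ with $J=\emptyset$.
Theorem \ref{thm: SMT} gives $\En(t)\leq C_At^\kappa$, and Lemma \ref{lem: finite} shows that
$\En$ is bounded. So $A$ has finite energy near the origin, and the singularity is removable by \cite{Uh}.
\end{proof}

\subsection{Connections without poles on a ball}

\begin{proof}[Proof of Theorem \ref{thm: Landau}]
We can assume $R=1$ and $P_4(0)+P_5(0)+P_6(0)\geq1$. It is enough to prove $|F(0)|\leq C$.
Note that $A$ is irreducible.

The numbers $P_1(0),P_2(0),P_3(0)$ are the diagonal entries of the Gram matrix of the $F_i(0)$.
Up to order and a fixed factor, $P_4(0),P_5(0),P_6(0)$ are the diagonal entries of its cofactor matrix.
Both matrices are non-negative and have trace at least $c$. Diagonalize them, and then change the basis
$\omega_i$ by a fixed orthogonal matrix with no zero entry. After this, $P_j(0)\geq c$ for all $j$.
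The constants of Sections \ref{sec: LDL} and \ref{sec: local} are uniform in the choice of the basis.

For $1/2\leq r\leq3/4$ we set $e(r):=\mu(B_\R(0,r))$ and $U_r:=\{z\mid r_+(z)<r\}$.
The domain $U_r$ is convex, is invariant under $z\mapsto e^{i\theta}z$, and contains $B(1/3)$.
By Proposition \ref{prop: PL} with $Y=B_\R(0,r)$, the function $h_r:=\Psi_Y-m$ is pluriharmonic on $U_r$.
It satisfies $h_r\leq\Psi_Y\leq Ce(r)$. On real points $h_r=\Psi_Y$, and the mean of $\Psi_Y$ over
$B_\R(0,1/4)$ is at least $-Ce(r)$. By Harnack's inequality,
\begin{equation}\label{eq: Harnack}
 |h_r|\leq Ce(r)\quad\text{on }B(1/4).
\end{equation}
The mean of $h_r$ over $U_r$ is $h_r(0)$, and the mean of $\log|P_j|$ is at least $\log P_j(0)$. Therefore
\[ \int_{U_r}m\leq Ce(r),\qquad\int_{U_r}\log|P_j|\geq-C .\]

We use these two inequalities in place of Lemma \ref{lem: global}. Let $1/2\leq r<r'\leq3/4$,
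$\delta:=r'-r$ and $L:=\log(3+e(r'))$. Theorem \ref{thm: LDL}, applied to balls of radius $c\delta$, gives
\[ \int_{U_{r+\delta/2}}\bigl|\log|P_j|\bigr|\leq C\delta^{-1}L .\]
So Proposition \ref{prop: local} applies to the balls of radius $c\delta$ centered in $B_\R(0,r)$, with
$K=C\delta^{-8}(1+e(r'))$ and $D=C\delta^{-9}L$. We sum over $C\delta^{-4}$ such balls and take for
$\varepsilon$ a small multiple of $\delta^{12}$. As in Step 2 of Section \ref{sec: SMT}, we get
$e(r)\leq\frac12e(r')+C\delta^{-\kappa'}$ with a universal $\kappa'$. The iteration of Step 3 gives
$e(1/2)\leq C$. Finally (\ref{eq: Harnack}) and (\ref{eq: Osborn}) with $\tau=1$ give $|F(0)|\leq C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: entire}]
If $A$ is reducible, then $E$ splits into line bundles. They have degree zero on every sphere, so
$J=\emptyset$. Conversely, suppose $J=\emptyset$. We apply Theorem \ref{thm: Landau} about each point
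and let $R\to\infty$. All commutators $[F_i,F_j]$ vanish, and $A$ is reducible by (\ref{eq: irreducible}).

Let $A$ be irreducible. If $J$ is algebraic of degree $p$, then $n(t)\leq Cp\,(1+t)$ and
$\nu_\xi(\R)\leq p$ for $\xi\in S^3$. By Theorem \ref{thm: SMT} and Lemma \ref{lem: finite},
the energy is finite. Conversely, if the energy is finite, then $A$ extends to $S^4$ \cite{Uh}.
Its twistor bundle is then an algebraic bundle over $\PP^3$ \cite{AW}, so $J$ is algebraic.
\end{proof}

\appendix

\section{Holomorphic functions on a ball}\label{sec: appendix}

The following facts are standard in nature. We include short proofs of the forms that we use.

\begin{lemma}\label{lem: scalar}
Let $u$ be holomorphic on $B(1)$ and $K\geq2$. If $\int_{B(1)}\log^+|u|\leq K$ and $\log|u(0)|\geq-K$, then
\[ \int_{B(1/2)}\log^+|\partial^\alpha\log u|\leq C\log K\qquad(|\alpha|=1,2). \]
\end{lemma}

\begin{proof}
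By the sub-mean value inequality, $v:=\log|u|$ has $L^1$-norm at most $CK$. So on $B(3/4)$ it is the
sum of the Newton potential of a measure of mass at most $CK$ and a harmonic function of $L^1$-norm
at most $CK$. Outside the zeros of $u$ we have $\partial^\alpha\log u=2\partial^\alpha v$.
On $B(1/2)$, the first derivatives of $v$ are bounded by $CK$ in $L^1$. The second derivatives are
bounded by $CK$ in weak $L^1$, by the Calder\'on--Zygmund inequality.
Hence $\int_{B(1/2)}|\partial^\alpha\log u|^{1/2}\leq CK^{1/2}$, and the concavity of the logarithm
finishes the proof.
\end{proof}

\begin{lemma}\label{lem: equation}
An effective divisor $Z$ in $B(1)$ of volume at most $K$ has an equation $\tau$ on $B(1/2)$ with
$\norm{\log|\tau|}_{L^1(B(1/2))}\leq CK$.
\end{lemma}

\begin{proof}
Let $v$ be the Newton potential of the trace measure of the current $[Z]$, restricted to $B(7/8)$.
We normalize it so that $\Theta:=[Z]-dd^cv$ is trace-free on $B(7/8)$. Then
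$\norm{v}_{L^1(B(1))}\leq CK$. By the K\"ahler identities, a closed trace-free $(1,1)$-current has
harmonic coefficients. So $\Theta$ is smooth, with $\mathcal{C}^k$-norm at most $C_kK$ on $B(3/4)$.
By the $\partial\bar\partial$-lemma with interior estimates, $\Theta=dd^cv'$ on $B(1/2)$ with
$|v'|\leq CK$. Now $dd^c(v+v')=[Z]$, so $v+v'=\log|\tau|$ for an equation $\tau$ of $Z$.
\end{proof}

\begin{lemma}\label{lem: real}
If $v$ is plurisubharmonic on $B(1)$, then $\int_{B_\R(0,1/2)}|v|\,dx\leq C\norm{v}_{L^1(B(1))}$.
\end{lemma}

\begin{proof}
For a subharmonic function of one variable, the Riesz decomposition bounds the $L^1$-norm on the
segment $[-r,r]$ by a multiple of the $L^1$-norm on the disc of radius $2r$. We apply this in each of
the four variables in turn, on finitely many small polydiscs with real centers.
\end{proof}

\begin{lemma}\label{lem: slow}
Let $u_1,\dots,u_l$ $(l\leq7)$ be holomorphic on $B(1)$ with $\norm{\log|u_j|}_{L^1}\leq D$, where
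$D\geq2$. Then there are a real point $x$ and a ball $B(x,cD^{-3})\subset B(1/2)$ on which
\[ \bigl|\log|u_j|-\log|u_j(x)|\bigr|\leq1/100\qquad(1\leq j\leq l). \]
\end{lemma}

\begin{proof}
We have $\log|u_j|\leq CD$ on $B(3/4)$. Set $u:=u_1\cdots u_l$, $Q:=[-1/10,1/10]^4$ and
$M:=\max_Q|u|$. By Lemma \ref{lem: real}, $M\geq e^{-CD}$. By Cauchy's estimates, a Taylor polynomial
$p$ of $u$ of degree $N\leq CD$ satisfies $|u-p|\leq M/10$ on $B(1/4)$.
Let $x$ be a point where $|p|$ attains its maximum over $Q$. Markov's inequality gives
$|\partial^\alpha p(x)|\leq(10N^2)^{|\alpha|}|p(x)|$ for all $\alpha$. By Taylor's formula,
$|p|\geq|p(x)|/2$ on $B(x,cD^{-2})$, and hence $|u|\geq M/4$ there. On this ball each $\log|u_j|$ is
therefore pluriharmonic and bounded by $CD$ in absolute value. Its gradient is at most $CD^3$ on the
ball of half the radius, and the claim follows.
\end{proof}

\end{document}
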